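\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\title{The Defect of the Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

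\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_k$ be spaces of finite Lusternik--Schnirelmann category. The amount by which $\cat(X_1^{\alpha_1}\times\dots\times X_k^{\alpha_k})$ falls short of $\sum\alpha_a\cat(X_a)$ is a superadditive function of $\alpha$ that vanishes on the single factors. We prove that there is no other constraint: in any finite range of exponents, every such function is realized by closed simply connected manifolds. The construction uses the periodicity theorem of stable homotopy theory.
\end{abstract}

\section*{Introduction}

The inequality $\cat(X\times Y)\le\cat(X)+\cat(Y)$, known as the product formula, goes back to Bassi \cite{Bassi}. It is an equality for simply connected rational spaces of finite type \cite{FHL}, and it is strict for two Moore spaces of coprime orders. Ganea \cite{Ganea} asked whether $\cat(X\times S^d)=\cat(X)+1$ always holds. Iwase showed that this `Ganea condition' can fail, first for finite complexes \cite{Iwase} and then for closed manifolds \cite{Iwase2}. The formula can also be strict for squares: Roitberg found an example using phantom maps \cite{Roitberg}, Stanley found a space with $\cat(X\times X)=\cat(X)=2$ \cite{Stanley}, and Dranishnikov showed that $\cat(M\times M)<2\cat(M)$ for one of Iwase's manifolds \cite{Dran}.

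Iwase, Stanley and Strom \cite{ISS} discovered that one failure of the formula can force others. If $\cat(X\times A)=\cat(X)$ and $A$ is sufficiently highly connected, then the formula is strict for the product of $X$ with every half-smash $A\rtimes B$ (see also \cite{SS}). This suggests a general question: given a list of spaces, which patterns of failure can occur among their products?

To make the question precise, let $X_1,\dots,X_k$ be connected spaces of finite category. For $\alpha\in\bN^k$ write $|\alpha|=\sum\alpha_a$ and $X^\alpha=\prod X_a^{\alpha_a}$, and define the \emph{defect}
$$
\delta(\alpha)=\sum_a\alpha_a\cat(X_a)-\cat(X^\alpha).
$$
The definition and the product formula give
\begin{equation}\label{eq:adm}
\delta(\alpha)=0\ \text{ if } |\alpha|=1,\qquad\qquad \delta(\alpha+\beta)\ge\delta(\alpha)+\delta(\beta).
\end{equation}

A look at the usual ways of making examples gives reason to expect further laws. Combining spaces with torsion at different primes produces categories that are maxima of additive functions of $\alpha$. Any such maximum satisfies
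\begin{equation}\label{eq:LW}
2\cat(X\times Y\times Z)\le\cat(X\times Y)+\cat(X\times Z)+\cat(Y\times Z),
\end{equation}
which does not follow from the product formula. Nor can \eqref{eq:LW} be refuted by exhibiting a nonzero product of cohomology classes from the three factors, since the product stays nonzero when the classes from one factor are left out.

We show that nevertheless \eqref{eq:adm} is the only law. For the powers of a single space the result is as follows.

\begin{thm}\label{thm:powers}
Let $\delta_1,\dots,\delta_K$ be integers. There is a closed simply connected manifold $M$ with
$$
\cat(M^j)=j\cat(M)-\delta_j\qquad(1\le j\le K)
$$
if and only if $\delta_1=0$ and $\delta_{i+j}\ge\delta_i+\delta_j$ whenever $i+j\le K$.
\end{thm}

For instance, for any $d\geq 0$ there is a manifold with $\cat(M^2)=2\cat(M)-d$ and $\cat(M^3)=3\cat(M)-d$, so \eqref{eq:LW} fails by an arbitrary amount. The first failure of the product formula among the powers of a manifold can also occur at any exponent $j\ge2$, and have any size.

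Theorem \ref{thm:powers} is the case $k=1$ of our main theorem.

\begin{thm}\label{thm:main}
Let $\delta$ be an integer-valued function on $\{\alpha\in\bN^k: 1\le|\alpha|\le K\}$ that satisfies \eqref{eq:adm}. For all sufficiently large integers $c_1,\dots,c_k$ there are closed, smooth, simply connected, stably parallelizable manifolds $M_1,\dots,M_k$ such that
$$
\cat(M^\alpha)=\sum_a\alpha_ac_a-\delta(\alpha)\qquad\text{for all }\ 1\le|\alpha|\le K .
$$
All of these products $M^\alpha$ satisfy the Ganea condition.
\end{thm}

The bound $K$ cannot be removed, because there are uncountably many superadditive sequences $\lfloor\theta j\rfloor$ and only countably many homotopy types of closed manifolds. The $c_a$ must be large in terms of $\delta$, since a product has at least the category of each factor. We do not determine how small they can be.

\begin{cor}
Let $\delta$ be an integer-valued function on the nonempty subsets of $\{1,\dots,k\}$. There are closed simply connected manifolds with
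$$
\delta(T)=\sum_{a\in T}\cat(M_a)-\cat\Big(\prod_{a\in T}M_a\Big)\quad\text{for all } T
$$
if and only if $\delta$ vanishes on singletons and $\delta(T\cup T')\ge\delta(T)+\delta(T')$ for disjoint $T$ and $T'$.
\end{cor}

\noindent
To deduce this, extend $\delta$ by letting $\delta(\alpha)$ be the largest value of $\sum\delta(T_j)$ over all ways of writing $\alpha$ as a sum of indicator vectors of sets $T_j$. Then apply Theorem \ref{thm:main} with $K=k$.

The proof has three steps. We first use a tower of finite spectra to modify the top cells of a large complex projective space, and show that the category of a product of such spaces is governed by the smash product of the towers. Next we choose towers of $v_i$-self-maps, with different heights $i$. Morava $E$-theory sees these maps as independent variables, and Spanier--Whitehead duality lets us impose relations among them. Finally, a lemma of commutative algebra shows that the relations have no unintended consequences. Stabilizing the Ganea fibrations fiberwise is an idea of Scheerer, Stanley and Tanr\'e \cite{SST} and of Vandembroucq \cite{V}. Using a large prime to make a stable problem algebraic goes back to Bousfield \cite{Bousfield}.

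\medskip
\noindent{\bf Organization of the paper}\quad
Section 1 collects what we need about category, parametrized spectra and towers. In Section 2 we associate a space to a tower and compute the category of products of these spaces. Section 3 supplies the periodic self-maps, and Theorem \ref{thm:main} is proved in Section 4.

\section{Preliminaries}

Spaces have the homotopy type of CW complexes, $\cat(*)=0$, and $\bN=\{0,1,2,\dots\}$. We work in the $\infty$-category of spectra \cite{Lurie}, so all limits, colimits and coends are homotopy invariant. We write $\bS$ for the sphere spectrum and $D$ for duality.

\subsection{Category}

The $n$th Ganea fibration $G_n(X)\to X$ is the $(n+1)$-fold fiberwise join of the path fibration. It has a section if and only if $\cat(X)\le n$ \cite{CLOT}. The next two lemmas are standard.

\begin{lem}\label{lem:conn}
Let $g:X\to Z$ be a $c$-connected map of simply connected spaces, with $c\ge2$. If $g$ factors up to homotopy through a space of category at most $n$, where $n\ge1$, and if $\dim(X)\le 2n+c-1$, then $\cat(X)\le n$.
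\end{lem}

\begin{proof}
The fibration $g^*G_n(Z)\to X$ has a section. On fibers, the map $G_n(X)\to g^*G_n(Z)$ is the $(n+1)$-fold join of $\Omega g$. Since $\Omega g$ is a $(c-1)$-connected map of connected spaces, this join is $(2n+c-1)$-connected. So the section lifts to $G_n(X)$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $(O_j)_{0\le j\le s}$ and $(O'_l)_{0\le l\le t}$ be open covers of a metric space. Then the space is covered by $s+t+1$ open sets, each of which is a disjoint union of open subsets of intersections $O_j\cap O'_l$.
\end{lem}

\begin{proof}
Choose partitions of unity for the two covers. At each point they divide $[0,1]$ into consecutive intervals in two ways. Let $O_{jl}\subseteq O_j\cap O_l'$ be the open set on which the $j$th interval of the first division and the $l$th interval of the second overlap in positive length. These sets cover the space, and those with the same value of $j+l$ are disjoint.
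\end{proof}

\subsection{Parametrized Spectra}

A spectrum over $X$ is a functor from $X$ to spectra. Pullback along $g:Y\to X$ has a left adjoint $g_!$, and the fibers of $g_!\bS$ are obtained by applying $\Sigma^\infty_+$ to the homotopy fibers of $g$. Let $I(g)$ be the cofiber of $g_!\bS\to\bS$. The map $e(g):\bS\to I(g)$ is the \emph{Euler class} of $g$. It is null if $g$ has a homotopy section. We use the following converse \cite[Section 3]{KW}.

\begin{thm}\label{thm:euler}
Suppose that the homotopy fibers of $g:Y\to X$ are $s$-connected, $s\ge1$, and that $\dim(X)\le2s$. If $e(g)$ is null, then $g$ has a homotopy section.
\end{thm}

A map of spectra over a connected space is a \emph{ghost} if it is null on a fiber. Pullbacks of ghosts are ghosts, and so is the smash product of a ghost with any map. The following is a form of the ghost lemma (cf.\ \cite{Christensen}).

\begin{lem}\label{lem:ghost}
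If $\cat(X)\le n$, then every composite of $n+1$ ghosts over $X$ is null.
\end{lem}

\begin{proof}
Let $g:*\to X$. A ghost with source $\cA$ is null on $g_!g^*\cA\simeq\cA\wedge g_!\bS$, so it factors through $\cA\wedge e(g)$. Hence a composite of $n+1$ ghosts factors through $\cA\wedge e(g)^{\wedge(n+1)}$. But $e(g)^{\wedge(n+1)}$ is the Euler class of $G_n(X)\to X$.
\end{proof}

We can now pass from complexes to manifolds. Let $X_1,\dots,X_r$ be finite connected complexes. Choose compact smooth submanifolds $W_i\simeq X_i$ of codimension zero in Euclidean spaces, and let $M_i$ be the double of $W_i$. Write $X$, $W$ and $M$ for the three products.

\begin{prop}\label{prop:double}
Suppose $\cat(X)\le n$, and suppose there is a composite $e:\bS\to\cA$ of $n$ ghosts over $X$ that is not null. Then $\cat(M)=n+r$.
\end{prop}

\begin{proof}
Let $\pi:M\to W$ be the product of the folding maps $\pi_i:M_i\to W_i$. Cover each $M_i$ by open collar neighborhoods of its two halves. On a product of such neighborhoods, the inclusion into $M$ factors up to homotopy through $\pi$. Cover $W$ by $n+1$ open sets that are contractible in $W$, pull them back to $M$, and apply Lemma \ref{lem:cover} $r$ times. This gives $\cat(M)\le n+r$.

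Let $\cD_i=I(\partial W_i\to W_i)$, and let $\cD$ be the external smash product of the $\cD_i$. The inclusion of one half of $M_i$ gives a split cofiber sequence $\bS\to\pi_{i!}\bS\to\cD_i$. The adjoint $u_i:\bS\to\pi_i^*\cD_i$ of the second map is null over that half, so it is a ghost. Therefore $\pi^*e\wedge u_1\wedge\dots\wedge u_r$ is a composite of $n+r$ ghosts over $M$. By Lemma \ref{lem:ghost} it suffices to show that it is not null.

Its adjoint is the composite $\pi_!\bS\to\cD\to\cA\wedge\cD$, in which the first map has a section. So if it were null, then $e\wedge\cD$ would be null. Poincar\'e--Lefschetz duality for the framed manifold $W$ gives an equivalence
$$
\colim_W(\cA\wedge\cD)\simeq\Sigma^{\dim W}\lim_W\cA
$$
that is natural in $\cA$ \cite[Chapters 18--19]{MS}. Thus $\lim_We$ would be null. Evaluating it on the unit section shows that $e$ would be null, a contradiction.
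\end{proof}

Each $M_i$ is the boundary of $W_i\times[0,1]$, so it is stably parallelizable. If $X_i$ is simply connected and the Euclidean space is large, then $\partial W_i$ is connected and $M_i$ is simply connected.

\subsection{Towers}

An \emph{augmented spectrum} is a spectrum with a map to $\bS$. Wedges, smash products and colimits of augmented spectra are augmented. A \emph{tower} is a sequence $\dots\to V_2\to V_1\to V_0\to\bS$. To give a map of towers it is enough to give a map at each level and a homotopy for each square. A tower is \emph{finite} if $V_0=\bS$, augmented by the identity, if each $V_j$ is a finite spectrum, and if $V_j=0$ for large $j$.

Towers $V^1,\dots,V^r$ have a smash product $V$, which is the contravariant functor on the poset $\bN^r$ given by $V_w=V^1_{w_1}\wedge\dots\wedge V^r_{w_r}$. Put
$$
U_n=\{w\in\bN^r:|w|>n\}.
$$
We call $V$ \emph{$n$-trivial} if the augmentation $\colim_{w\in U_n}V_w\to\bS$ is null. For an $E_\infty$ ring spectrum $E$, we call $V$ \emph{$n$-trivial over $E$} if this map becomes a null map of $E$-modules after smashing with $E$.

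\section{The Space of a Tower}

Spectra over the classifying space of a torus $\bT$ are the same as spectra with an action of $\bT$. If $g:X\to B\bT$ classifies the principal bundle $\widetilde X$, then $g_!\bS=\Sigma^\infty_+\widetilde X$.

\subsection{The Construction}

Let $B_j=\Sigma_+^\infty S^{2j+1}$, with the standard action of $S^1$. For a finite tower $V$, define a spectrum with $S^1$-action by the coend
$$
\cM(V)=\int^{j\in\bN}V_j\wedge B_j .
$$
Concretely, $\cM(V)$ is the colimit of spectra $\cM_j$, where $\cM_0=B_0$ and $\cM_j$ is the pushout of
$$
\cM_{j-1}\longleftarrow V_j\wedge B_{j-1}\longrightarrow V_j\wedge B_j .
$$
The augmentations of the $V_j$ and the $B_j$ give an equivariant augmentation $\cM(V)\to\bS$. Let $V[L]$ be the shifted tower, $V[L]_j=V_{\max(j-L,0)}$.

\begin{prop}\label{prop:realize}
For each finite tower $V$ there is a constant $\kappa$ with the following property. For all large $L$ there is a finite complex $X(V,L)$ of dimension at most $2L+\kappa$, with a $(2L-\kappa)$-connected map to $\CP^\infty$, such that $\Sigma^\infty_+\widetilde X(V,L)\simeq\cM(V[L])$ as augmented spectra with $S^1$-action.
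\end{prop}

\begin{proof}
For the tower $V[L]$ we have $\cM_L=B_L$, and $\cM_{L+j}/\cM_{L+j-1}\simeq V_j\wedge S^1_+\wedge S^{2L+2j}$ for $j\geq1$. So $\cM(V[L])$ is obtained from $B_L$ by attaching finitely many free cells $S^1_+\wedge e^s$, with $|s-2L|\le\kappa-1$ for a constant $\kappa\ge1$ independent of $L$.

We realize these cells one at a time, starting with $S^{2L+1}$. Let $Y$ be the free $S^1$-space obtained so far. It is $(2L-\kappa-1)$-connected. The attachment of the next cell, together with the extension of the augmentation, is determined by an element of $\pi_{s-1}$ of the fiber of $\Sigma^\infty_+Y\to\bS$. This group is the reduced stable homotopy group $\pi^s_{s-1}(Y)$. When $L$ is large, the Freudenthal theorem shows that the element is represented by a map $S^{s-1}\to Y$, and we attach $S^1\times D^s$ along its equivariant extension. At the end we take $X(V,L)=Y/S^1$. The homotopy fiber of its classifying map is $Y$.
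\end{proof}

\subsection{Euler Classes of Products}

Let $\bT=(S^1)^r$, and let $F_n\subseteq(S^\infty)^r$ be the union of the products $\prod S^{2w_i+1}$ with $|w|\le n$. Then $F_n/\bT$ is the $2n$-skeleton of $B\bT=(\CP^\infty)^r$. In particular $F_n$ is $2n$-connected and is built from free cells of dimension at most $2n$. Let $I_n$ be the cofiber of $\Sigma^\infty_+F_n\to\bS$, and put $I_{-1}=\bS$.

\begin{lem}\label{lem:skeleta}
The map $\bS\to I_n$ is a composite of $n+1$ ghosts over $B\bT$.
\end{lem}

\begin{proof}
The map $I_{-1}\to I_0$ is a ghost because $F_0$ is nonempty. For $j\ge1$ it is enough to show that $F_{j-1}\to F_j$ is nonequivariantly null. The usual contraction of $S^\infty$, which first shifts the coordinates, keeps each $S^{2w+1}$ inside $S^{2w+3}$ and ends at a point of $S^1$. Apply it to the $r$ factors one after another.
\end{proof}

Now let $V$ be the smash product of finite towers $V^1,\dots,V^r$. Put $B_w=B_{w_1}\wedge\dots\wedge B_{w_r}$ and
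$$
\cM=\cM(V^1)\wedge\dots\wedge\cM(V^r)\simeq\int^{w\in\bN^r}V_w\wedge B_w .
$$
Let $e_n$ be the $\bT$-equivariant composite $\cM\to\bS\to I_n$.

\begin{prop}\label{prop:upper}
If $V$ is $n$-trivial, then $e_n$ is null.
\end{prop}

\begin{proof}
Equivariant maps $\cM\to I_n$ correspond to natural transformations $B_w\to DV_w\wedge I_n$ of functors on $\bN^r$. The map $e_n$ corresponds to the composite
$$
B_w\longrightarrow I_n\longrightarrow DV_w\wedge I_n ,
$$
where the middle functor is constant. The colimit of $B$ over the complement of $U_n$ is $\Sigma^\infty_+F_n$, so the first transformation is null on that complement. It therefore factors through $\bS_U\wedge I_n$, where $\bS_U$ is the functor equal to $\bS$ on $U_n$ and to $0$ elsewhere.

Now $\bS_U$ is the left Kan extension of the constant functor on $U_n$. So the transformation $\bS_U\to DV$ corresponds to a map $\bS\to\lim_{U_n}DV$. This map is dual to the augmentation of $\colim_{U_n}V$, which is null by hypothesis.
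\end{proof}

\begin{prop}\label{prop:lower}
Let $E$ be a complex oriented $E_\infty$ ring spectrum. If $e_n$ is null, then $V$ is $n$-trivial over $E$.
\end{prop}

\begin{proof}
For $u\in\bN^r$ let $S^{u\bC}$ be the sphere of the representation that contains the $i$th standard character $u_i$ times. The inclusions make this a covariant functor of $u$. Consider $\lim_{U_n}S^{u\bC}$. In the Bousfield--Kan tower of this limit, a chain $u^0<\dots<u^s$ contributes a sphere of dimension $2|u^s|-s\ge2n+2+s$. So the limit is $(2n+1)$-connected, and every equivariant map to it from $\Sigma^\infty_+F_n$ is null. Hence the unit $\bS\to\lim_{U_n}S^{u\bC}$ factors through $I_n$.

Since $e_n$ is null, it follows by adjunction that $\colim_{U_n}\cM\wedge S^{-u\bC}\to\bS$ is null. Take homotopy orbits and compose with $\Sigma^\infty_+B\bT\to\bS$. We find that the smash product of the towers
$$
\Theta^i_u=\big(\cM(V^i)\wedge S^{-u\bC}\big)_{hS^1}\qquad(u\in\bN)
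$$
is $n$-trivial. So it is enough to construct, for each $i$, a map $E\wedge V^i\to E\wedge\Theta^i$ of towers of $E$-modules that is compatible with the augmentations. We drop the index $i$.

The spectrum $\mathrm{Th}(j,u)=(B_j\wedge S^{-u\bC})_{hS^1}$ is a Thom spectrum over $\CP^j$. Its $E$-homology is free on classes $b_0,\dots,b_j$, dual to the powers of the orientation class $x$, with $b_s$ in degree $2s-2u$. The map $\mathrm{Th}(j,u+1)\to\mathrm{Th}(j,u)$ induces cap product with $x$, which sends $b_{s+1}$ to $b_s$. The structure maps of the coend give maps $V_j\wedge\mathrm{Th}(j,u)\to\Theta_u$. Taking $j=u$ and using the class $b_u\in E_0\mathrm{Th}(u,u)$, we obtain
$$
g_u:E\wedge V_u\longrightarrow E\wedge\Theta_u .
$$
The two resulting composites $E\wedge V_{u+1}\to E\wedge\Theta_u$ are homotopic, since both are given by the class $b_u\in E_0\mathrm{Th}(u+1,u)$. So the $g_u$ form a map of towers. The augmentation of a tower is determined at level $0$, and $g_0$ preserves it because $b_0$ is the class of a point.
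\end{proof}

\subsection{The Category of a Product}

Given towers $V^1,\dots,V^k$, write $V^\alpha$ for the smash product with $\alpha_a$ factors equal to $V^a$.

\begin{prop}\label{prop:dictionary}
Fix finite towers $V^1,\dots,V^k$, an integer $K$, and a complex oriented $E_\infty$ ring spectrum $E$. For all sufficiently large $L_1,\dots,L_k$ there are closed, smooth, simply connected, stably parallelizable manifolds $M_1,\dots,M_k$ with the following property. Suppose $1\le|\alpha|\le K$ and $\nu\ge1$, and suppose $V^\alpha$ is $\nu$-trivial but is not $(\nu-1)$-trivial over $E$. Then
$$
\cat(M^\alpha)=\nu+\sum_a\alpha_a(L_a+1),
$$
and $M^\alpha$ satisfies the Ganea condition.
\end{prop}

\begin{proof}
Choose one constant $\kappa$ in Proposition \ref{prop:realize} for all $k$ towers, and assume $2L_a>(K+1)\kappa$ for every $a$. Let $X_a=X(V^a,L_a)$, and let $M_a$ be a simply connected double associated to $X_a$ as in Section 1.2. Put $r=|\alpha|$ and $n=\nu+\sum\alpha_aL_a$. Let $\lambda\in\bN^r$ be the list of shifts of the $r$ factors, and let $V$ be the smash product of the shifted towers.

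The map $w\mapsto\max(w-\lambda,0)$, taken coordinatewise, sends $U_n$ to $U_\nu$, and $V$ is the pullback of $V^\alpha$ along it. So $V$ is $n$-trivial. Similarly, $w\mapsto w+\lambda$ sends $U_{\nu-1}$ to $U_{n-1}$ and pulls $V$ back to $V^\alpha$. So $V$ is not $(n-1)$-trivial over $E$. By Propositions \ref{prop:upper} and \ref{prop:lower}, $e_n$ is null and $e_{n-1}$ is not.

Let $g:X^\alpha\to B\bT$ be the product of the classifying maps. Then $g_!\bS\simeq\cM$, so $e_j$ is adjoint to the pullback to $X^\alpha$ of $\bS\to I_j$. This pullback is the Euler class of the fibration over $X^\alpha$ induced from the inclusion of the $2j$-skeleton of $B\bT$. We have
$$
\dim(X^\alpha)\le2n+K\kappa\le4n .
$$
By Theorem \ref{thm:euler}, $g$ compresses into the $2n$-skeleton, which has category at most $n$. The map $g$ is $c$-connected with $c=2\min L_a-\kappa>K\kappa$, so Lemma \ref{lem:conn} gives $\cat(X^\alpha)\le n$.

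By Lemma \ref{lem:skeleta}, the pullback of $\bS\to I_{n-1}$ is a composite of $n$ ghosts, and it is not null. Proposition \ref{prop:double} now gives $\cat(M^\alpha)=n+r$. The sphere $S^d$ is the double of a disk, so the same proposition, with a point as an extra factor, gives $\cat(M^\alpha\times S^d)=n+r+1$.
\end{proof}

\section{Periodic Self-Maps}

Fix integers $m\ge1$ and $N\ge2$ and an odd prime $p$. Put $q=2p-2$ and $h=2m+1$.

\subsection{Generalized Moore Spectra}

The following is a well-known consequence of the periodicity theorem of Hopkins and Smith \cite{HS}.

\begin{prop}\label{prop:moore}
For $i\ge1$ there are finite spectra $Q_i$, maps $\eta:\bS\to Q_i$ and $\varphi_i:\Sigma^{d_i}Q_i\to Q_i$, and positive powers $z_i$ of $v_i$, such that
$$
BP_*Q_i=BP_*/(p,z_1^N,\dots,z_{i-1}^N),
$$
with generator $\eta$, and $\varphi_i$ induces multiplication by $z_i$.
\end{prop}

\begin{proof}
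Start with $Q_1=\bS/p$. Given $Q_i$, the periodicity theorem provides a non-nilpotent self-map of positive degree. It acts on $BP_*Q_i$ as multiplication by an invariant element $\theta$, and $\theta$ is not nilpotent, by the nilpotence theorem \cite{DHS}. The ideal $(p,v_1,\dots,v_{i-1})$ is nilpotent in $BP_*Q_i$. Modulo this ideal, the invariant elements form the ring $\bF_p[v_i]$ \cite[Theorem 4.3.2]{Ravenel}. Hence $\theta^{(p-1)p^s}$ is a positive power $z_i$ of $v_i$ when $s$ is large. Let $\varphi_i$ be the corresponding iterate of the self-map, and let $Q_{i+1}$ be the cofiber of $\varphi_i^N$.
\end{proof}

Let $Y^i$ be the tower with $Y^i_j=\Sigma^{jd_i}DQ_i$, with maps dual to $\varphi_i$ and augmentation dual to $\eta$. For a nonempty set $T\subseteq\{1,\dots,2m\}$ and $0\le n<N$, define
$$
U(T,n)=\big\{w\in\{0,\dots,N\}^T:|w|>n\big\},\qquad
P(T,n)=\colim_{w\in U(T,n)}\ \bigwedge_{i\in T}Y^i_{w_i}.
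$$
Each $P(T,n)$ is an augmented finite spectrum.

\subsection{Sparse Modules}

Take the Morava $E$-theory of the Honda formal group of height $h$ over $\bF_p$, and let $E$ be its homotopy fixed points under the central group of automorphisms $\bF_p^\times$. This is an $E_\infty$ ring spectrum \cite{GH}. It is complex orientable and Landweber exact, and
$$
E_*=R[t^{\pm1}],\qquad|t|=q,\qquad R=\bZ_p[[u_1,\dots,u_{2m}]].
$$
The ring $R$ is regular local of dimension $h$. For $i\le 2m$, define $y_i\in R$ by writing the image of $z_i$ as $y_it^{d_i/q}$. Then $p,y_1,\dots,y_{2m}$ is a system of parameters of $R$, and so is a regular sequence in any order.

Regard $R$ as an algebra over the polynomial ring $A=\bZ[y_1,\dots,y_{2m}]$, and let $\fa_T\subseteq A$ be the ideal generated by the $y_i$ with $i\in T$. A quotient of $A$ by a monomial ideal has a finite filtration with layers of the form $A/\fa_T$, where $T$ may be empty. Therefore
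\begin{equation}\label{eq:tor}
(A/\fa)\Lotimes_AR\simeq R/\fa R\qquad\text{for every monomial ideal }\fa .
\end{equation}

Call an $E$-module \emph{sparse} if its homotopy is concentrated in degrees divisible by $q$ and its $\pi_0$ is finitely generated over $R$.

\begin{lem}\label{lem:sparse}
Let $P,C_1,\dots,C_s$ be sparse $E$-modules, with $s\ge1$ and $(s+1)h<q$.
\begin{enumerate}
\item[{\rm(a)}] A map $P\to C_1$ that is zero on homotopy groups is null.
\item[{\rm(b)}] Let $P\to E$ and $E\to C_j$ be maps. If the composite $P\to E\to C_1\wedge_E\dots\wedge_EC_s$ is null, then
$$
\pi_0P\longrightarrow R\longrightarrow\pi_0C_1\Lotimes_R\dots\Lotimes_R\pi_0C_s
$$
is zero in the derived category of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
For each of the modules, choose a resolution of $\pi_0$ by finitely generated free $R$-modules, of length at most $h$. Realize it by a filtration of the module whose $j$th layer is a finite wedge of copies of $\Sigma^jE$ \cite[IV.5]{EKMM}. Give the $E$-linear dual $DP$ the dual filtration, and give $DP\wedge_EC_1\wedge_E\dots\wedge_EC_s$ the product filtration.

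Let $\mathcal H$ be the complex of homomorphisms from the resolution of $\pi_0P$ to the tensor product of the other resolutions. The spectral sequence of the product filtration starts with $\mathcal H\otimes_RE_*$, and $\mathcal H$ lies in degrees $-h$ through $sh$. A differential $d^\rho$ can be nonzero only if $q$ divides $\rho-1$, so only $d^1$ survives. Moreover, only filtration $0$ contributes to $\pi_0$. Thus $\pi_0$ of the smash product is $H_0(\mathcal H)$.

With $s=1$ this gives (a). In (b), the maps $E\to DP$ and $E\to C_j$ lift to filtration $0$. So their smash product is represented by the tensor product of the corresponding $0$-cycles, which is the displayed morphism.
\end{proof}

Let $\overline Y^i$ be the tower of $E$-modules in which every term is $E$, every map is multiplication by $y_i$, and the augmentation is the identity. Define $\overline P(T,n)$ from these towers in the same way as $P(T,n)$, smashing over $E$. Write $\overline Q_i=E\wedge Q_i$. This module is sparse, with $\pi_0\overline Q_i=R/(p,y_1^N,\dots,y_{i-1}^N)$.

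\begin{prop}\label{prop:scalar}
Assume $2h<q$.
\begin{enumerate}
\item[{\rm(a)}] There are equivalences $E\wedge Y^i\simeq D\overline Q_i\wedge_E\overline Y^i$, and hence
$$
E\wedge P(T,n)\simeq\Big(\bigwedge_{i\in T}D\overline Q_i\Big)\wedge_E\overline P(T,n),
$$
compatible with the augmentations to $E$.
\item[{\rm(b)}] The module $\overline P(T,n)$ is sparse, and its augmentation identifies $\pi_0$ with the ideal $\fa_T^{n+1}R$.
\end{enumerate}
\end{prop}

\begin{proof}
Use powers of $t$ to identify $\Sigma^{d_i}E$ with $E$. By Lemma \ref{lem:sparse}(a), $E\wedge\varphi_i$ is then homotopic to multiplication by $y_i$. This proves (a).

For (b), consider the diagram of principal ideals $w\mapsto y^wA$ on $U(T,n)$. In multidegree $u$, its derived colimits are the homology groups of the poset $\{w\in U(T,n):w\le u\}$. This poset is empty if $y^u\notin\fa_T^{n+1}$. Otherwise it has a greatest element, because $n<N$. So the colimit is $\fa_T^{n+1}$ and the higher derived colimits vanish. By \eqref{eq:tor} the same holds after tensoring with $R$, and the spectral sequence for the homotopy of a colimit gives (b).
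\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem \ref{thm:main}}\quad
Put $m=kK$. Divide $\{1,\dots,m\}$ into $k$ blocks $J_1,\dots,J_k$ of size $K$, and write $i'=m+i$ for $1\le i\le m$. Let $\cS$ be the collection of nonempty subsets of $\{1,\dots,m\}$ with at most $K$ elements. The \emph{type} of $T\in\cS$ is the vector with coordinates $|T\cap J_a|$. Note that $\delta\ge0$, by \eqref{eq:adm}. Put $b=1+\max\delta$ and
$$
f(T)=b|T|-\delta(\text{type of }T).
$$
Then $f$ is positive and increasing, and by \eqref{eq:adm} it is subadditive on disjoint unions. Hence, for members of $\cS$,
\begin{equation}\label{eq:cover}
T\subseteq T_1\cup\dots\cup T_s\quad\Longrightarrow\quad f(T)\le f(T_1)+\dots+f(T_s).
\end{equation}
Let $N=bK+1$, so that $f(T)<N$ for all $T$. Choose a prime $p$ with
$$
2p-2>\big(K(2^m+3)+1\big)(2m+1),
$$
and carry out the constructions of Section 3.

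For an augmented finite spectrum $P$, let $P^\perp\to\bS$ be the fiber of the dual map $\bS\to DP$. By adjunction, the augmentation of $P\wedge P^\perp$ is null. Define
$$
H=\bigwedge_{T\in\cS}P(T,f(T))^\perp,\qquad\qquad
Z_i=Y^{i'}_1\wedge\big(Y^{i'}_1\wedge Y^{i'}_1\big)^\perp\quad(1\le i\le m).
$$
Then $H\wedge P(T,f(T))$ has null augmentation for every $T\in\cS$, and so does $Z_i\wedge Z_i$ for every $i$.

Put $\ell=KN$. For $1\le a\le k$, define a finite tower by
$$
V^a_j=
\begin{cases}
\bS & \text{if } j=0,\\[2pt]
\displaystyle\bigvee_{i\in J_a}H\wedge Z_i\wedge Y^i_{\max(j-\ell,0)} & \text{if } 1\le j\le\ell+N,\\[2pt]
0 & \text{if } j>\ell+N.
\end{cases}
$$
The map $V^a_1\to V^a_0$ is the augmentation, and the other maps come from the towers $Y^i$. Fix $\alpha$ with $1\le r=|\alpha|\le K$, and put
$$
\nu=r(\ell+b)-\delta(\alpha).
$$
Thus $\nu=r\ell+f(T)$ for every $T\in\cS$ of type $\alpha$, and such sets exist.

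We first show that $V^\alpha$ is $\nu$-trivial. Let $U'\subseteq U_\nu$ consist of those $w$ whose coordinates are all at most $\ell+N$. The diagram $V^\alpha$ vanishes on $U_\nu\setminus U'$, so on $U_\nu$ it is the left Kan extension of its restriction to $U'$. We may therefore take the colimit over $U'$. Every coordinate of a point of $U'$ exceeds $r\ell-(r-1)(\ell+N)$, which is positive. So on $U'$ the diagram is a wedge of augmented diagrams, one for each choice of indices $i_1,\dots,i_r$ from the appropriate blocks. There are two cases.
\begin{itemize}
\item If some index $i$ is repeated, then the summand has $Z_i\wedge Z_i$ as a constant smash factor.
\item If the indices are distinct, they form a set $T$ of type $\alpha$. The map $w\mapsto\max(w-\ell,0)$ sends $U'$ into $U(T,f(T))$, so the augmentation of the colimit of the summand factors through that of $H\wedge P(T,f(T))$.
\end{itemize}
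In both cases the colimit of the summand has null augmentation. So $V^\alpha$ is $\nu$-trivial.

Next choose $T$ of type $\alpha$. Adding $\ell$ to every coordinate embeds $U(T,f(T)-1)$ in $U_{\nu-1}$. Restricting to this subposet and to the summand indexed by $T$ gives a map of augmented spectra
$$
P(T,f(T)-1)\wedge\bigwedge_{i\in T}(H\wedge Z_i)\longrightarrow\colim_{U_{\nu-1}}V^\alpha .
$$
Lemma \ref{lem:essential} below shows that the augmentation of the source is not null after smashing with $E$. So $V^\alpha$ is not $(\nu-1)$-trivial over $E$.

Proposition \ref{prop:dictionary} now provides manifolds with
$$
\cat(M^\alpha)=\sum_a\alpha_a(L_a+\ell+b+1)-\delta(\alpha)\qquad(1\le|\alpha|\le K),
$$
and these products satisfy the Ganea condition. Take $L_a=c_a-\ell-b-1$. \qed

\medskip

It remains to prove Lemma \ref{lem:essential}. Its algebraic content is the following statement, whose proof is an acyclic carrier argument in the spirit of the Knaster--Kuratowski--Mazurkiewicz lemma.

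\begin{lem}\label{lem:algebra}
Let $T$ be a finite nonempty set, let $A_T=\bF_p[y_i:i\in T]$, and let $\fm$ be the ideal generated by all the variables. Let $T_1,\dots,T_s$ be nonempty subsets of $T$, and let $\fm_j$ be the ideal generated by the variables in $T_j$. Suppose that $n,a_1,\dots,a_s\ge0$ are integers such that $\sum_{j\in\mathcal J}a_j>n$ whenever $\bigcup_{j\in\mathcal J}T_j=T$. Then
$$
\fm^{n+1}\longrightarrow A_T\longrightarrow A_T/\fm_1^{a_1+1}\Lotimes\dots\Lotimes A_T/\fm_s^{a_s+1}
$$
is nonzero in the derived category of $A_T$.
\end{lem}

\begin{proof}
Powers of an ideal generated by variables have linear resolutions \cite{EK}. So the minimal resolution of $A_T/\fm_j^{a_j+1}$ has $A_T$ in homological degree $0$, and in homological degree $d\ge1$ it is generated in internal degree $a_j+d$. Let $\mathcal F$ be the tensor product of these resolutions, with a basis consisting of tensor products of homogeneous generators. For a basis element $\beta$, let $\mathcal J(\beta)$ be the set of positions at which its factor has positive homological degree, and put $\sigma(\beta)=\bigcup_{j\in\mathcal J(\beta)}T_j$. The differential does not enlarge $\sigma$, so the basis elements with $\sigma(\beta)\ne T$ span a subcomplex $\mathcal F'$.

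Suppose the morphism is zero. Then the chain map from the minimal resolution of $\fm^{n+1}$ to $\mathcal F$ has a null-homotopy, which we may take to preserve internal degree. The generators of this resolution in homological degree $d-1$ have internal degree $n+d$. A basis element $\beta$ of $\mathcal F$ in homological degree $d$ has internal degree $d+\sum_{\mathcal J(\beta)}a_j$. So the null-homotopy involves only those $\beta$ with $\sum_{\mathcal J(\beta)}a_j\le n$, and by hypothesis these lie in $\mathcal F'$. Hence $\fm^{n+1}\to A_T\to\mathcal F'$ is already zero.

For $\sigma\subseteq T$, let $\Kos(\sigma)$ be the Koszul complex over $A_T$ on the variables in $\sigma$. Let $\Kos'\subset\Kos(T)$ be the sum of the $\Kos(\sigma)$ with $\sigma\ne T$. It consists of all terms of $\Kos(T)$ except the top one. We extend the identity of $A_T$ to a chain map $\mathcal F'\to\Kos'$ that sends each $\beta$ into $\Kos(\sigma(\beta))$, by induction on homological degree. This is possible in degree $1$ because $\partial\beta$ lies in the ideal generated by the variables in $\sigma(\beta)$. It is possible in higher degrees because $\Kos(\sigma(\beta))$ has no homology in positive degrees.

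Thus $\fm^{n+1}\to A_T\to\Kos'$ is zero, and so the projection $A_T/\fm^{n+1}\to\bF_p\simeq\Kos(T)$ lifts to $\Kos'$. Put $\tau=|T|$. The quotient map $\Kos(T)\to\Kos(T)/\Kos'$ represents a nonzero class in $\Ext^\tau(\bF_p,A_T)$. We have shown that this class maps to zero in $\Ext^\tau(A_T/\fm^{n+1},A_T)$. But the map between these two groups is injective: since $A_T$ has depth $\tau$ and $\fm/\fm^{n+1}$ has finite length, $\Ext^{\tau-1}(\fm/\fm^{n+1},A_T)=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:essential}
In the notation of the proof of Theorem \ref{thm:main}, let $T\in\cS$ and $n=f(T)-1$. The augmentation of $P(T,n)\wedge\bigwedge_{i\in T}(H\wedge Z_i)$ is not null after smashing with $E$.
\end{lem}

\begin{proof}
Suppose it is null. The dual of $P^\perp$ is the cofiber of $P\to\bS$. By Proposition \ref{prop:scalar}(a), there are maps under $E$
$$
E\wedge D\big(P(T',f(T'))^\perp\big)\longrightarrow C_{T'},\qquad
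E\wedge D\big((Y^{i'}_1\wedge Y^{i'}_1)^\perp\big)\longrightarrow E/y_{i'}^2,
$$
where $C_{T'}$ is the cofiber of $\overline P(T',f(T'))\to E$. By Proposition \ref{prop:scalar}(b), $C_{T'}$ is sparse and $\pi_0C_{T'}=R/\fa_{T'}^{f(T')+1}R$. Also $E\wedge Y_1^{i'}\simeq D\overline Q_{i'}$, and its augmentation is $y_{i'}$ times the dual of $\eta$.

Use Proposition \ref{prop:scalar}(a) for $P(T,n)$ as well, and move every smash factor except $\overline P(T,n)$ to the target by duality. With $y'=\prod_{i\in T}y_{i'}$, we find that the composite
$$
\overline P(T,n)\longrightarrow E\xrightarrow{\ y'\ }E\longrightarrow
\bigwedge_{i\in T}\Big(\overline Q_i\wedge\overline Q_{i'}\wedge E/y_{i'}^2\wedge\bigwedge_{T'\in\cS}C_{T'}\Big)
$$
is null, where all smash products are over $E$. The target has at most $K(2^m+3)$ factors, all of them sparse. By our choice of $p$, Lemma \ref{lem:sparse}(b) applies, and the corresponding morphism in the derived category of $R$ is zero.

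We now descend to a polynomial ring. Put
$$
\overline R=R/(p,y_1^N,\dots,y_{2m}^N),\qquad
\overline A=A/(p,y_1^N,\dots,y_{2m}^N).
$$
Each $\pi_0\overline Q_i$ has $\overline R$ as a quotient ring, so the derived tensor product of the $\pi_0\overline Q_i$ and $\pi_0\overline Q_{i'}$ maps to $\overline R$, preserving the unit. Since $R/p$ is Cohen--Macaulay, it is finite free over $\bF_p[[y_1,\dots,y_{2m}]]$. So there is an $A$-linear map $\overline R\to\overline A$ sending $1$ to $1$. Using \eqref{eq:tor}, we conclude that
\begin{equation}\label{eq:zero}
\fa_T^{n+1}\xrightarrow{\ y'\ }A\longrightarrow
\overline A\Lotimes\bigotimes_{i\in T}\Big(A/(y_{i'}^2)\Lotimes\bigotimes_{T'\in\cS}A/\fa_{T'}^{f(T')+1}\Big)
\end{equation}
is zero in the derived category of $A$. Here all tensor products are derived and taken over $A$. Note that $\overline A$ is the derived tensor product of $A/(p)$ and the $A/(y_j^N)$.

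Let $A_T$ and $\fm$ be as in Lemma \ref{lem:algebra}, and let $A'=A_T[y_{i'}:i\in T]/(y_{i'}^2:i\in T)$. Map $A$ onto $A'$ by sending all other variables to zero. Each tensor factor $A/\fa$ in \eqref{eq:zero} then maps to $A'/\fa A'$. So the target of \eqref{eq:zero} maps, preserving the unit, to $\mathcal C\otimes_{A_T}A'$, where $\mathcal C$ is the derived tensor product over $A_T$ of
\begin{itemize}
\item the modules $A_T/(y_i^N)$ for $i\in T$, and
\item $|T|$ copies of each module $A_T/(y_i:i\in T'\cap T)^{f(T')+1}$, for $T'\in\cS$ meeting $T$.
\end{itemize}
Follow this by the $A_T$-linear map $A'\to A_T$ that extracts the coefficient of $y'$. The ideal $\fa_T^{n+1}$ is extended from $\bZ[y_i:i\in T]$. Restricting scalars to this subring and then reducing the source modulo $p$, we find that $\fm^{n+1}\to A_T\to\mathcal C$ is zero in the derived category of $A_T$.

The factors of $\mathcal C$ have the form considered in Lemma \ref{lem:algebra}. The subset $\{i\}$ appears with $a_j=N-1\ge f(\{i\})$, and the subset $T'\cap T$ appears with $a_j=f(T')$. By \eqref{eq:cover}, any family of these subsets that covers $T$ has $\sum a_j\ge f(T)>n$. So Lemma \ref{lem:algebra} says that the morphism is nonzero. This contradiction completes the proof.
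\end{proof}

\end{document}
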